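# The surface signature is the universal smooth reparametrization invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov's surface signature takes values in a free crossed module and is known to be universal among translation-invariant surface developments. We show that it is universal in a much larger class, defined without any algebra.

Every $C^3$ functional of smooth surfaces in $\mathbb R^n$ that is invariant under reparametrization is a function of the signature. Every polynomial invariant is a polynomial in the signature. On spaces of $\zeta$-Hölder surfaces there is a sharp dichotomy: smooth invariants are functions of the signature if $\zeta>2/3$, and depend only on the boundary if $\zeta\le 2/3$.

We also treat membranes of any dimension $d\ge2$. For closed membranes, the smooth invariants are exactly the limits, with all derivatives, of polynomials in the integrals of polynomial $d$-forms.

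## 1 Introduction

Chen's iterated integrals describe a path independently of its parametrization, and they lose only its tree-like pieces [HL, BGLY]. Several analogues have been proposed for surfaces, see for example [GLNO, DEHT]. The one that satisfies Chen's identity is due to Kapranov [K]. It was developed analytically by Chevyrev, Diehl, Ebrahimi-Fard and Tapia [CDET] and by Lee [L].

The case for this signature has so far been algebraic. One asks for multiplicative features, is led to crossed modules [CDET, Appendix C], and takes the free one. This leaves open whether other invariant features are missed. The question is a real one, because the interior part of the signature consists of ordinary integrals of 2-forms [K, BL].

The aim of this paper is to show that no smooth feature is missed. Let $F$ be a $C^3$ functional on $C^\infty([0,1]^2,\mathbb R^n)$ with $F(X\circ\varphi)=F(X)$ for all diffeomorphisms $\varphi$ isotopic to the identity. We prove that
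$$\operatorname{Sig}(X)=\operatorname{Sig}(Y)\quad\Longrightarrow\quad F(X)=F(Y).$$
Here $\operatorname{Sig}$ consists of the base point, the signatures of the four edges and the surface signature. We do not assume that $F$ is multiplicative, local, analytic or invariant under thin homotopy. The surfaces may have arbitrary singularities and self-intersections.

The proof treats the interior and the boundary separately. In the interior, invariance forces the derivative of $F$ at $X$ to be the flux of a 3-form $\Theta_X$ defined on the *target*. Distant sheets of a surface therefore cancel in $F$ whenever they cancel as currents, and we never need to know how the sheets are paired. On the boundary, we remove tree-like pieces by a dyadic argument in the spirit of sewing.

**Contributions**

1. In Section 3 we determine the derivative of an arbitrary invariant functional (Theorem 3.4). In Section 4 we integrate it to an exact formula for $F(X)-F(Y)$ (Theorem 4.1).
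2. In Section 5 we prove the universality statement above (Theorem 5.4). We also show that the signature generates the algebra of polynomial invariants (Theorem 5.7).
3. In Section 6 we prove the dichotomy at Hölder exponent $2/3$ (Theorem 6.1). This threshold is therefore intrinsic: at or below it, no smooth invariant sees the interior of a surface.
4. In Section 7 we treat membranes and describe all smooth invariants of closed membranes (Theorems 7.1 and 7.2).

**Related works**

The universality theorems of [CDET, Section 5] and [L] concern developments of constant forms. The approximation results of [LO] adjoin the parameters as extra coordinates, and so concern parametrized surfaces.

Kapranov asked whether the signature determines a surface up to thin homotopy [K, Question 2.5.6]. Bischoff and Lee [BL] proved this for piecewise linear surfaces. Lemma 2.2 below is essentially their decomposition of the signature, and we borrow their device of coning off the boundary. We do not construct a thin homotopy between smooth surfaces with equal signatures. We show that no smooth invariant of thin homotopy separates them (Corollary 5.5).

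Recovering a form by differentiating along small loops or spheres is a classical technique for multiplicative, thin-invariant maps [Ba, CP, BTW, SW]. Area and endpoint derivatives are also the basic tools of loop calculus [GP]. For multiplicative functionals of paths, thin invariance is known to be automatic [BP].

Multilinear operators commuting with diffeomorphisms were classified by Čap and Slovák [ČS], following Kirillov. The analogue of Theorem 5.7 without boundary is essentially contained in their work. Theorem 7.2 is modelled on Schwarz's theorem for compact groups [S].

## 2 Preliminaries: invariants, currents and the signature

Throughout, $M$ is either a compact connected oriented $d$-manifold, possibly with boundary, or the square $Q=[0,1]^2$. Its interior is $M^\circ$, and $E$ is the Fréchet space $C^\infty(M,\mathbb R^n)$.

A functional $F\colon E\to\mathbb R$ is of **class $C^k$** if its iterated directional derivatives $D^jF(X)[v_1,\dots,v_j]$, $0\le j\le k$, exist and are jointly continuous. They are then symmetric and multilinear, and the chain rule holds [Ha]. A functional is **polynomial** if it is a finite sum of continuous multilinear forms evaluated on the diagonal.

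**Definition 2.1.** A functional $F$ is **invariant** if $F(X\circ\varphi)=F(X)$ for every diffeomorphism $\varphi$ of $M$ that is smoothly isotopic to the identity. It is **interior invariant** if this holds for isotopies with compact support in $M^\circ$.

For continuous $F$, the identity extends to $C^\infty$ limits of such diffeomorphisms.

The **current** of $X$ is $T_X(\varpi)=\int_MX^*\varpi$, where $\varpi$ is a continuous $d$-form on $\mathbb R^n$. Its values on monomial forms are the **moments** of $X$. They determine $T_X$ by the Weierstrass theorem.

Now let $M=Q$. Denote by $\alpha_1,\dots,\alpha_4$ the restrictions of $X$ to the edges, each parametrized by the increasing coordinate, and by $S=(S^w)_w$ the path signature. Let $\Omega(X)$ be the surface log-signature of [CDET] over $Q$. It is a series in the free crossed module $(\tau\colon\mathfrak g^{-1}\to\mathfrak g^0,\triangleright)$, whose generators are $Z_i\in\mathfrak g^0$ and $Z_{jk}\in\mathfrak g^{-1}$. We set
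$$\operatorname{Sig}(X)=\big(X(0),\,S(\alpha_1),\dots,S(\alpha_4),\,\Omega(X)\big).$$
The edges appear separately because isotopies of $Q$ fix its corners. We use three facts from [CDET, Section 5 and Appendix D]; the third goes back to [K].

- We have $\Omega(X)=\Omega_1$, where $\Omega_0=0$ and $\dot\Omega_t$ equals $K_t$ plus a series of Lie brackets. Here
$$K_t=\int_0^1\exp(\omega^{r,t}\triangleright)\sum_{j<k}J^{jk}_{r,t}Z_{jk}\,dr,$$
the $J^{jk}$ are the Jacobian minors of $X$, and $\omega^{r,t}$ is the log-signature of $X$ along a path from $0$ to $(r,t)$.
- We have $\tau\Omega(X)=\log S(X|_{\partial Q})$.
- There is a graded linear map $\rho\colon\mathfrak g^{-1}\to\mathbb R[s_1,\dots,s_n]\otimes\Lambda^2\mathbb R^n$ with $\rho(Z_{jk})=e_j\wedge e_k$ and $\rho(Z_i\triangleright x)=s_i\rho(x)$. It is injective on $\ker\tau$.

**Lemma 2.2.** *The coefficients of $\operatorname{Sig}$ generate the same algebra of functionals as $X(0)$, the coefficients of the edge signatures and the moments. In particular, they are polynomial invariants.*

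*Proof.* The map $\rho$ vanishes on $[\mathfrak g^0,\mathfrak g^0]\triangleright\mathfrak g^{-1}$, hence on all brackets $[x,y]=\tau(x)\triangleright y$. Therefore
$$\rho\,\Omega(X)=\sum_{j<k}\Big(\int_Qe^{\langle s,X-X(0)\rangle}J^{jk}\Big)e_j\wedge e_k .$$
This is the generating series of the moments of $X-X(0)$. Conversely, $(\tau,\rho)$ is injective in each degree. So every coefficient of $\Omega(X)$ is a linear combination of these moments and of coefficients of $\log S(X|_{\partial Q})$. By Chen's identity, the latter are polynomials in the edge signatures. ∎

## 3 The derivative of an invariant functional

In this section $F$ is interior invariant and of class $C^{d+1}$. We first show that its derivative is given by a continuous density. We then identify this density.

### 3.1 The gradient and thin homotopies

Let $B_r\subset\mathbb R^d$ be the open ball of radius $r$. Fix nonnegative functions as follows:

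- $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$;
- $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$;
- $\kappa\in C_c^\infty(B_3)$ with $\kappa=1$ on $B_2$;
- $\nu\in C_c^\infty(B_4)$, radial and nonincreasing, with $\{\nu=1\}=\overline B_3$.

Put $\sigma_\delta(y)=(1-(1-\delta)\nu(y))y$. For $0<\delta\le1$ this is a diffeomorphism, equal to $\delta y$ on $B_3$ and to the identity outside $B_4$. The map $\sigma_0$ collapses $\overline B_3$ to $0$ and takes its complement diffeomorphically onto $\mathbb R^d\setminus\{0\}$.

A **chart** means an orientation-preserving embedding $c\colon\mathbb R^d\to M^\circ$. We often suppress it from the notation.

**Lemma 3.1.** *In each chart there is a continuous map $u\colon E\times\mathbb R^d\to(\mathbb R^n)^*$ such that*
$$DF(X)[v]=\int u(X,p)\,v(p)\,dp$$
*for all $v$ compactly supported in the chart. The covector $u(X,p)$ annihilates the image of $dX(p)$. It is zero if $\operatorname{rank}dX(p)<d$.*

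*Proof.* Fix $e\in\mathbb R^n$. Let $\psi_{p,\delta}(y)=p+\sigma_\delta(y-p)$, extended by the identity to $M$, and set
$$a(X,p,\delta)=DF(X\circ\psi_{p,\delta})[\chi(\cdot-p)e].\tag{3.1}$$
The family $\psi_{p,\delta}$ is smooth up to $\delta=0$. Hence $a=\sum_{j\le d}a_j(X,p)\delta^j+o(\delta^d)$ locally uniformly in $p$, with $a_j$ continuous in $(X,p)$.

For $\delta>0$, invariance gives $a=DF(X)[\chi((\cdot-p)/\delta)e]$. With $\chi_\delta=\delta^{-d}\chi(\cdot/\delta)$, every test function $g$ therefore satisfies
$$\delta^{-d}\int g(p)\,a(X,p,\delta)\,dp=DF(X)[(g*\chi_\delta)e]\longrightarrow DF(X)[ge].$$
The existence of this limit forces $a_j=0$ for $j<d$, and the limit equals $\int ga_d$. So we may take $u(X,p)e=a_d(X,p)$.

Differentiating the invariance along the flow of a compactly supported vector field $w$ gives $DF(X)[dX\,w]=0$. This is the second claim.

Finally, suppose that $dX(p)w=0$ for a vector $w\neq0$. Choose a smooth function $g$ with $dg(p)w=1$. For $\varepsilon\ne0$, the image of $d(X+\varepsilon ge)(p)$ contains $e$, so $u(X+\varepsilon ge,p)e=0$. Let $\varepsilon\to0$. ∎

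An **interior thin homotopy** is a smooth map $[0,1]\times M\to\mathbb R^n$ of rank at most $d$ that is stationary outside a compact subset of $M^\circ$. The rank condition is closed. It thus suffices that, on a dense open set, the map factors locally through a manifold of dimension at most $d$.

**Corollary 3.2.** *$F$ is constant along interior thin homotopies $X_t$.*

*Proof.* At each point, either $dX_t$ has rank less than $d$, or its image contains $\partial_tX_t$. Lemma 3.1 and a partition of unity give $DF(X_t)[\partial_tX_t]=0$. ∎

### 3.2 A form on the target

From now until the end of Section 4, let $d\ge2$. Let $\mathcal B$ be the space of smooth maps $\mathbb R^d\to\mathbb R^n$ supported in $\overline B_2$. For a chart $c$, a point $z\in\mathbb R^n$ and $b\in\mathcal B$, define $X^c[z,b]\in E$ to be $X$ outside the chart and
$$X^c[z,b]=X\circ c\circ\sigma_0+\kappa\,\big(z-X(c(0))\big)+b$$
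inside it. It equals $z+b$ on $B_2$. Thus we have placed a sphere at $z$ and tied it to $X$ by a straight segment. The construction is linear in $(X,z,b)$.

**Lemma 3.3.** *The value $F(X^c[z,b])$ does not depend on $c$, and $F(X^c[z,0])=F(X)$.*

*Proof.* Let $c,c'$ be charts. By the disc theorem [Hi, Chapter 8], there is a compactly supported isotopy $\varphi_t$ of $M^\circ$ with $\varphi_0=\mathrm{id}$ and $\varphi_1\circ c=c'$ on $\overline B_4$. Then
$$X^{c'}[z,b]\circ\varphi_1=(X\circ\varphi_1)^c[z,b].$$
The homotopy $(X\circ\varphi_t)^c[z,b]$ factors through $X$ outside $B_3$. It factors through $(t,\kappa)\in\mathbb R^2$ on $B_3\setminus B_2$, and it is stationary on $B_2$. Since $d\ge2$, it is thin. This proves the first claim.

For $b=0$, moving $z$ to $X(c(0))$ is thin for the same reason. It ends at $X\circ\sigma_0$, and $\sigma_0$ is a limit of diffeomorphisms. ∎

We fix one chart and drop $c$ from the notation. Put $H_{X,z}(b)=F(X[z,b])$ and
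$$\Theta_X(z)(e,w_1,\dots,w_d)=D^{d+1}H_{X,z}(0)\,[\chi e,\ y_1\eta w_1,\dots,y_d\eta w_d].\tag{3.2}$$
This is continuous in $(X,z)$, and smooth if $F$ is smooth.

**Theorem 3.4.** *$\Theta_X$ is a $(d+1)$-form on $\mathbb R^n$. For every $v$ compactly supported in $M^\circ$,*
$$DF(X)[v]=\int_M\Theta_X(X(y))\,\big(v,\partial_1X,\dots,\partial_dX\big)\,dy.\tag{3.3}$$
*If $F$ is invariant, then each coefficient of $\Theta_X(z)$ is an invariant functional of $X$.*

*Proof.* Write $H=H_{X,z}$. If $b$ takes values in a subspace of dimension at most $d$, then $X[z,tb]$ is a thin homotopy, so $H(b)=H(0)$. This has two consequences. First, (3.2) vanishes on linearly dependent vectors, so it is alternating. Second,
$$D^jH(0)=0\qquad(1\le j\le d).\tag{3.4}$$
Indeed, by multilinearity it suffices to check (3.4) when each argument is a scalar function times a fixed vector.

It remains to compute $u(X,p)e$. By Lemma 3.3 we may use a chart centred at $p$, so that $p=0$. Take $z=X(0)$, and for $t\in\mathbb R^d$ set
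$$b_t(y)=X\big(\eta(y)(t_1y_1,\dots,t_dy_d)\big)-X(0),\qquad h(t)=DH(b_t)[\chi e].$$
The function $h$ is of class $C^d$.

For $t=(\delta,\dots,\delta)$ we have $X[z,b_t]=X\circ\psi$, where $\psi(y)=\sigma_0(y)+\delta\eta(y)y$. The maps $\psi$ and $\sigma_\delta$ agree on $B_1$ and outside $B_4$. Hence, for each $\varepsilon$, the homotopy
$$r\longmapsto X\circ\big((1-r)\psi+r\sigma_\delta\big)+\varepsilon\chi e$$
is thin: it is stationary on $B_1$ and factors through $X$ off the support of $\chi$. Apply Corollary 3.2 and differentiate in $\varepsilon$. This gives $h(\delta,\dots,\delta)=a(X,0,\delta)$, with $a$ as in (3.1).

If some $t_i=0$, then on $B_2$ the homotopy $\varepsilon\mapsto b_t+\varepsilon\chi e$ factors through $\big((\eta y_j)_{j\ne i},\varepsilon\chi\big)\in\mathbb R^d$. It is thin, so $h(t)=0$. The Taylor polynomial of $h$ of degree $d$ is therefore a multiple of $t_1\cdots t_d$, and
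$$u(X,0)e=a_d(X,0)=\partial_1\cdots\partial_dh(0).$$
Expand the right side by the chain rule. By (3.4), only the term containing $D^{d+1}H(0)$ survives. Since $\partial_{t_i}b_t|_{t=0}=y_i\eta\,\partial_iX(0)$, this term is $\Theta_X(X(0))(e,\partial_1X(0),\dots,\partial_dX(0))$. This proves (3.3).

The last claim follows from Lemma 3.3 and the identity $X^{\varphi\circ c}[z,b]\circ\varphi=(X\circ\varphi)^c[z,b]$. ∎

## 4 Surfaces with a common boundary

We now integrate (3.3). The plan is to transfer the difference between two maps into an attached sphere, and then to shrink that sphere by dilations.

**Theorem 4.1.** *Let $d\ge2$, let $F$ be interior invariant of class $C^{d+1}$, and let $L\subset M^\circ$ be compact. There is a continuous linear map $b\colon E\times E\to\mathcal B$ such that, whenever $X=Y$ outside $L$,*
$$F(X)-F(Y)=(T_X-T_Y)(\theta_{X,Y}),\tag{4.1}$$
*where*
$$\theta_{X,Y}(x)=\int_0^1t^d\,\iota_x\Theta_{Y[0,\,tb(X,Y)]}(tx)\,dt.\tag{4.2}$$
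*In particular, if moreover $T_X=T_Y$, then $F(X)=F(Y)$.*

*Proof.* Choose charts $c_1,\dots,c_m$ and functions $\pi_i\in C_c^\infty(c_i(B_1))$ with $\sum\pi_i=1$ on $L$. Put $X_i=Y+(\pi_1+\dots+\pi_i)(X-Y)$, so that $X_0=Y$ and $X_m=X$. Define elements of $\mathcal B$ by
$$U_i^+=\eta\cdot(X_i\circ c_i),\qquad U_i^-=\eta\cdot(X_{i-1}\circ c_i).$$
Transplant these $2m$ maps by similarities to disjoint balls in $B_2$, preserving the orientation for $U_i^+$ and reversing it for $U_i^-$. Let $b(X,Y)$ be their sum.

The maps $U_i^\pm$ differ only on $B_1$, where $\eta=1$. Hence $T_{U_i^+}-T_{U_i^-}=T_{X_i}-T_{X_{i-1}}$, and summing gives the first identity in
$$T_{b(X,Y)}=T_X-T_Y,\qquad T_{Y[0,b]}=T_Y+T_b.\tag{4.3}$$
For the second, change variables by $\sigma_0$ outside $\overline B_3$, and note that $Y[0,b]$ has rank at most $1$ on $B_3\setminus B_2$.

For a smooth family of maps $V_s$ and a $(d+1)$-form $\Theta$, define the flux
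$$\mathrm{Fl}_V(\Theta)=\int\Theta(V_s)(\partial_sV_s,\partial_1V_s,\dots,\partial_dV_s)\,dy.$$
The same changes of variables show that (4.3) holds for families, with $\mathrm{Fl}$ in place of $T$.

Take $Y_s=Y+s(X-Y)$ and $V_s=Y_s[0,b(X,Y_s)]$. The flux of $V_s$ equals that of the constant family $X$, so it is zero. By (3.3), $F(V_s)$ is constant. Thus
$$F\big(Y[0,b(X,Y)]\big)=F\big(X[0,b(X,X)]\big).\tag{4.4}$$

Next, for any $Y\in E$ and $b\in\mathcal B$, apply (3.3) along $t\mapsto Y[0,tb]$. Together with Lemma 3.3 this gives
$$F(Y[0,b])-F(Y)=\int_0^1T_b\big(t^d\,\iota_x\Theta_{Y[0,tb]}(tx)\big)\,dt.$$
By (4.3), the left side of (4.4) is therefore $F(Y)+(T_X-T_Y)(\theta_{X,Y})$, and the right side is $F(X)$. ∎

## 5 Universality

We first treat paths, since the edges of a surface require a separate argument. We then split a surface into a cone over its boundary and an interior part.

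Fix a smooth function $\lambda\colon\mathbb R\to[0,1]$ with $\lambda=0$ on $(-\infty,\frac14]$, $\lambda=1$ on $[\frac34,\infty)$ and $\lambda'>0$ in between. We write $c^\zeta$ for the closure of the smooth maps in the $\zeta$-Hölder norm.

### 5.1 Paths

Let $\mathcal C$ be either $C^\infty([0,1],\mathbb R^n)$, in which case we put $\zeta=1$, or $c^\zeta([0,1],\mathbb R^n)$ with $\frac23<\zeta<1$. Let $G\colon\mathcal C\to\mathbb R$ be interior invariant and of class $C^k$, with $k\ge3$.

Fix a starting point $x$. For an interval $J=[a,b]\subset[0,1]$ let $\lambda_J(t)=\lambda(\frac{t-a}{b-a})$. Given non-overlapping intervals $J_1,\dots,J_m$ in increasing order, we concatenate arcs $\alpha_i\in\mathcal C$ by
$$\alpha_1*\dots*\alpha_m=x+\sum_i\big(\alpha_i\circ\lambda_{J_i}-\alpha_i(0)\big).$$

The value of $G$ on this path does not depend on the $J_i$. It is also unchanged if we split an arc in two, insert a constant arc, or group consecutive arcs into one. For smooth arcs, each of these changes is obtained by sliding the intervals and linearly interpolating the time changes. Such homotopies factor locally through a single arc, so Corollary 3.2 applies. For Hölder arcs the rules follow by density. We use them without further comment.

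For a word $w=i_1\cdots i_j$ with $j\le k$, define
$$G_w(\alpha,\beta)=\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_j}\big|_{0}\,G(\alpha*\varepsilon_1e_{i_1}*\dots*\varepsilon_je_{i_j}*\beta),$$
where a vector stands for the straight segment with that increment.

**Lemma 5.1.** *For $j<k$, the $j$-th Taylor coefficient of $\varepsilon\mapsto G(\alpha*\varepsilon\ell*\beta)$ at $0$ is $\sum_{|w|=j}G_w(\alpha,\beta)S^w(\ell)$.*

*Proof.* Both quantities are continuous in the arcs, so we may take the arcs smooth. Put $\ell_s(t)=\ell(st)$. The arc $\ell_{s+r}$ splits into $\ell_s$ and $t\mapsto\ell(s+rt)$. The derivative of the latter in $r$ at $r=0$ is the segment $\dot\ell(s)$. For $|w|<k$, the chain rule gives
$$\frac d{ds}G_w(\alpha*\ell_s,\beta)=\sum_iG_{iw}(\alpha*\ell_s,\beta)\,\dot\ell^i(s).$$
Apply this to $\varepsilon\ell$ and integrate $k$ times. The result is
$$G(\alpha*\varepsilon\ell*\beta)=\sum_{|w|<k}\varepsilon^{|w|}G_w(\alpha,\beta)S^w(\ell)+O(\varepsilon^k).\qquad∎$$

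**Proposition 5.2.** *If $p(0)=q(0)$ and $S(p)=S(q)$, then $G(p\circ\lambda)=G(q\circ\lambda)$.*

*Proof.* It suffices to prove
$$G(\alpha*\gamma*\beta)=G(\alpha*\beta)\qquad\text{whenever }S(\gamma)=1.\tag{5.1}$$
Indeed, let $\bar q$ be the reversal of $q$. From $p*\bar q*q$ we may then delete either $p*\bar q$ or $\bar q*q$.

By [HL] and [BGLY, Theorem 1.1], a path in $\mathcal C$ has trivial signature if and only if it factors continuously through a loop in a real tree. Let $h$ be such a loop for $\gamma$.

A **polygon** is a list $I_1,\dots,I_m$ of closed subintervals of $[0,1]$, possibly degenerate, such that $h(\max I_i)=h(\min I_{i+1})$, with indices modulo $m$. Its path is the concatenation of the arcs $\gamma|_{I_i}$, each parametrized affinely by $[0,1]$. This path factors through a loop in the tree, so it has trivial signature. A **triangle** is a polygon with $m=3$.

*Step 1: a polygon with $m\ge3$ sides can be removed by deleting $m-2$ triangles in succession.*

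Let $m\ge4$. We claim that two sides which are not cyclically adjacent have intersecting images under $h$. Suppose that $h(I_1)$ and $h(I_3)$ are disjoint. The connected sets $h(I_2)$ and $\bigcup_{i\ge4}h(I_i)$ both join them. Both therefore contain the arc of the tree between them, which proves the claim.

Cut the two sides at points with the same image. The portion between the cuts is a polygon, and so is what remains after deleting it. Each has at least three sides, and together they have $m+2$. Induction completes the step. For $m=6$, at most twelve intervals are produced in total.

*Step 2: a recursion.*

A **context of depth $j$** is a pair $A=A_1*\dots*A_j$, $B=B_j*\dots*B_1$ in which each $A_i$ and each $B_i$ is a concatenation of at most twelve arcs $\gamma|_I$ with $|I|\le2^{-i}$. Let $\Delta_j$ be the supremum of
$$\big|G(\alpha*A*\ell*B*\beta)-G(\alpha*A*B*\beta)\big|$$
over all contexts of depth $j$ and all paths $\ell$ of triangles whose sides have length at most $2^{-j}$.

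Bisecting the sides of such a triangle gives a hexagon. By Step 1 it is removed by deleting four triangles with sides at most $2^{-j-1}$. At each deletion, the remaining pieces of the hexagon serve as $A_{j+1}$ and $B_{j+1}$. Hence
$$\Delta_j\le4\Delta_{j+1}.$$

*Step 3: the contexts of all depths lie in one compact set.*

Pad each $A_i$ with constant arcs, and reserve for its twelve arcs fixed time intervals of length proportional to $i^{-2}$. The contribution of $A_i$ to $\alpha*A$ then ranges over a compact subset of $\mathcal C$ containing $0$.

In the smooth case, the $C^r$ norm on this subset is $O(2^{-i}i^{2r})$ for every $r$. In the Hölder case, the norm is $O(2^{-i\zeta}i^{2\zeta})$. These bounds are summable in $i$, so all the paths $\alpha*A$ lie in one compact set. The same holds for $B*\beta$.

*Step 4: conclusion.*

Place $\alpha*A$, $\varepsilon\ell$ and $B*\beta$ on the three thirds of $[0,1]$. Their concatenation has the form $P+\varepsilon v$, where $P$ lies in a fixed compact set and $2^{j\zeta}v$ lies in a fixed bounded set. By Lemma 5.1, the first two derivatives of $G(P+\varepsilon v)$ vanish at $\varepsilon=0$.

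For large $j$, the third derivative is $O(2^{-3\zeta j})$ uniformly in $\varepsilon\in[0,1]$. In the smooth case this holds because bounded sets are relatively compact. In the Hölder case it holds because $D^3G$ is bounded in operator norm near a compact set. Therefore
$$\Delta_0\le4^j\Delta_j=O\big(2^{(2-3\zeta)j}\big)\longrightarrow0.$$
The triangle with sides $[0,1],\{1\},\{1\}$ now gives (5.1). ∎

### 5.2 Surfaces

Let $M=Q$ and $L=[\frac18,\frac78]^2$, and write $X^\flat=X\circ(\lambda\times\lambda)$. Since $\lambda\times\lambda$ is a limit of diffeomorphisms, every continuous invariant takes the same value at $X$ and $X^\flat$.

Let $\mathcal A=(\mathbb R^n)^4\times C^\infty([0,1],\mathbb R^n)^4$, and let $\mathbf a(X)\in\mathcal A$ list the corner values and edges of $X$. No compatibility between the components is imposed in $\mathcal A$. For a $k$-form $\varpi$, let $\mathcal I\varpi(x)=\int_0^1t^{k-1}\iota_x\varpi(tx)\,dt$ be the radial homotopy operator.

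**Lemma 5.3.** *There are continuous linear maps $C\colon\mathcal A\to E$ and $W\colon E\to E$ such that $W(X)$ is supported in $L$, $C(\mathbf a)$ vanishes near $L$, and the following hold for every invariant $F$ of class $C^3$.*

1. *$F(X)=F\big(C(\mathbf a(X))+W(X)\big)$.*
2. *If $V$ is supported in $L$, then $\mathbf a\mapsto F(C(\mathbf a)+V)$ is interior invariant in each of the four arcs.*
3. *The surface $C(\mathbf a(X))$ has the same corners and edge signatures as $X$. Moreover,*
$$T_{C(\mathbf a(X))}(\varpi)=\int_{\partial Q}X^*\mathcal I\varpi,\qquad T_{W(X)}=T_X-T_{C(\mathbf a(X))}.$$

*Proof.* Given $\mathbf a$, define $\gamma\colon\partial Q\to\mathbb R^n$ edge by edge. Suppose that an edge has arc $\alpha$ and corner values $x,x'$. On the three thirds of that edge, concatenate the segment from $x$ to $\alpha(0)$, the arc $\alpha$, and the segment from $\alpha(1)$ to $x'$.

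If $\mathbf a=\mathbf a(X)$, then $\gamma$ is the boundary of $\hat X=X\circ(\mu\times\mu)$, where $\mu=\lambda_{[1/3,2/3]}$. As for $X^\flat$, we have $F(\hat X)=F(X)$.

The map $\gamma^\flat=\gamma\circ(\lambda\times\lambda)$ is defined and smooth on the frame $Q\setminus[\frac14,\frac34]^2$. Locally it depends on one coordinate only. Choose $\varrho_0\in C_c^\infty((0,1))$ equal to $1$ on $[\frac1{16},\frac{15}{16}]$. Choose a smooth $\varrho_1$ supported in $[\frac18,\frac78]$ and equal to $1$ near $[\frac14,\frac34]$. Set
$$m_0=1-\varrho_0(y_1)\varrho_0(y_2),\quad m_1=\varrho_1(y_1)\varrho_1(y_2),\quad C(\mathbf a)=m_0\gamma^\flat,\quad W(X)=m_1\hat X^\flat.$$

(1) The homotopy $\big(1-t+t(m_0+m_1)\big)\hat X^\flat$ joins $\hat X^\flat$ to $C(\mathbf a(X))+W(X)$. It is stationary near $\partial Q$ and near the inner square. On the frame it locally factors through the scalar factor and one coordinate. So Corollary 3.2 applies.

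(2) Consider the bottom edge. Reparametrizing its arc by a compactly supported diffeomorphism replaces $\gamma^\flat(y_1,0)$ by $\gamma^\flat(\phi(y_1),0)$, for a diffeomorphism $\phi$ compactly supported in $(\frac14,\frac34)$. Take a smooth $g\colon[0,1]\to[0,1]$ equal to $1$ on $[0,\frac1{16}]$ and to $0$ on $[\frac18,1]$. The same change is obtained by composing $C(\mathbf a)+V$ with the diffeomorphism
$$y\longmapsto\big((1-g(y_2))y_1+g(y_2)\phi(y_1),\ y_2\big).$$
Indeed, $C(\mathbf a)+V$ vanishes on $(\frac14,\frac34)\times[\frac1{16},\frac18]$, and below this rectangle $m_0$ depends only on $y_2$.

(3) Write $C=C(\mathbf a(X))$. Its edges are monotone reparametrizations of those of $X$. We have $\varpi=d\mathcal I\varpi+\mathcal Id\varpi$. At each point the vectors $C,\partial_1C,\partial_2C$ span at most a plane, so $C^*\mathcal Id\varpi=0$. Stokes' theorem gives the first formula. The second is (1) applied to the invariant $X\mapsto T_X(\varpi)$. ∎

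**Theorem 5.4 (Universality).** *Let $F\colon C^\infty(Q,\mathbb R^n)\to\mathbb R$ be invariant and of class $C^3$. If $\operatorname{Sig}(X)=\operatorname{Sig}(Y)$, then $F(X)=F(Y)$.*

*Proof.* Replace $X,Y$ by $X^\flat,Y^\flat$, so that all edges have the form $p\circ\lambda$. The two surfaces have the same corners and edge signatures. By Lemma 2.2 they have the same current. Lemma 5.3(3) then gives $T_{W(X)}=T_{W(Y)}$. Now
$$\begin{aligned}F(X)&=F\big(C(\mathbf a(X))+W(X)\big)\\&=F\big(C(\mathbf a(Y))+W(X)\big)\\&=F\big(C(\mathbf a(Y))+W(Y)\big)=F(Y).\end{aligned}$$
The first and last equalities are Lemma 5.3(1). The second is Proposition 5.2, applied to one edge at a time by means of Lemma 5.3(2). The third is Theorem 4.1. ∎

By composing with smooth real functions, the theorem extends to invariants with values in any finite-dimensional manifold. It thus applies to the surface development of any smooth pair of forms with vanishing fake curvature [MP], without assumptions of constancy, smallness or nilpotency.

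A **thin homotopy of squares** is a smooth homotopy of rank at most $2$ that fixes the corners and has rank at most $1$ on each edge.

**Corollary 5.5.** *Two smooth surfaces have the same value of $\operatorname{Sig}$ if and only if no smooth functional invariant under thin homotopy of squares separates them. Moreover, on each compact subset of $E$, every $C^3$ invariant is a uniform limit of polynomials in the coefficients of $\operatorname{Sig}$.*

*Proof.* Isotopies induce thin homotopies of squares, so one implication is Theorem 5.4. Conversely, edge signatures are invariant under these homotopies [Ba, CP], and so are moments, by Stokes' theorem. Lemma 2.2 gives the other implication. The last claim follows from Theorem 5.4 and the Stone–Weierstrass theorem. ∎

**Example 5.6 (Differentiability is needed).** The area $\int_Q|\partial_1X\wedge\partial_2X|$ is invariant and locally Lipschitz. A planar map compactly supported in $Q^\circ$ has the signature of the zero map, but it may have positive area. Since area is smooth near immersions, it also matters that $F$ is differentiable on all of $E$. We do not know whether $C^3$ can be lowered to $C^1$.

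### 5.3 Polynomial invariants

**Theorem 5.7.** *Every polynomial invariant on $C^\infty(Q,\mathbb R^n)$ is a polynomial in finitely many coefficients of $\operatorname{Sig}$.*

*Proof.* Let $\mathcal R$ be the algebra of Lemma 2.2. We induct on the degree $k$ of $F$, the case of constants being trivial. Write $C=C(\mathbf a(X^\flat))$ and $W=W(X^\flat)$.

For a polynomial interior invariant $G$ of paths, Lemma 5.1 with constant $\alpha,\beta$ gives a finite expansion $G(p\circ\lambda)=\sum_wG_wS^w(p)$. The coefficients $G_w$ are polynomial in $p(0)$. They also inherit polynomial dependence on, and invariance in, any further variables. Applying this to the four edges in turn shows that $X\mapsto F(C)$ belongs to $\mathcal R$.

By (3.3),
$$F(X)-F(C)=\int_0^1T_W\big(t^2\,\iota_x\Theta_{C+tW}(tx)\big)\,dt.\tag{5.2}$$
By (3.2), $\Theta_V(z)$ is a polynomial in $(V,z)$ of degree at most $k-3$. The coefficient of each monomial in $z$ is thus a polynomial invariant of $V$ of lower degree. It belongs to $\mathcal R$ by induction.

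The surface $V=C+tW$ has the corners and edge signatures of $X$. Each of its moments is a moment of $C$ plus a power of $t$ times a moment of $W$. By Lemma 5.3(3), the moments of $C$ and $W$ belong to $\mathcal R$ as functionals of $X$. Hence (5.2) belongs to $\mathcal R$. ∎

## 6 Young case

For $\zeta>\frac23$, Züst [Z] proved that
$$\Big|\int_Qf\,dg\wedge dh\Big|\le C_\zeta\|f\|_{C^\zeta}\|g\|_{C^\zeta}\|h\|_{C^\zeta}.$$
Hence $T_X(\varpi)$ extends to a continuous function of $X\in c^\zeta(Q,\mathbb R^n)$ and of the smooth form $\varpi$. It is still determined by the moments. Edge signatures extend by Young integration. By Lemma 2.2, $\operatorname{Sig}$ therefore extends continuously to $c^\zeta$.

**Theorem 6.1.** *Let $0<\zeta<1$, and let $F$ be a smooth invariant functional on $c^\zeta(Q,\mathbb R^n)$.*

1. *If $\zeta>\frac23$, then $\operatorname{Sig}(X)=\operatorname{Sig}(Y)$ implies $F(X)=F(Y)$.*
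2. *If $\zeta\le\frac23$, then $X|_{\partial Q}=Y|_{\partial Q}$ implies $F(X)=F(Y)$.*

*Proof.* The maps $X[z,b]$, $b(X,Y)$, $X^\flat$, $C$ and $W$ are built from point evaluations, cutoffs and composition with fixed smooth maps. They are thus continuous in the Hölder norm, and parts (1) and (2) of Lemma 5.3 extend to $c^\zeta$ by density.

(1) Part (3) of that lemma also extends, by Züst's bound. Formulas (3.2) and (4.2) define $\theta_{X,Y}$ for Hölder surfaces, continuously with values in smooth forms. So (4.1) extends by density to the pairs $C(\mathbf a)+W(X)$, $C(\mathbf a)+W(Y)$. Proposition 5.2 was proved for $c^\zeta$. The proof of Theorem 5.4 now applies unchanged.

(2) We show that $\Theta_X(z)=0$ for every smooth $X$ and every $z$. Put $H=H_{X,z}$ and $\Theta'=\Theta_{X[z,0]}(z)$. Applying (3.3) to $DH(tb)[b]$ and letting $t\to0$ gives
$$D^3H(0)[b,b,b]=2\int\Theta'(b,\partial_1b,\partial_2b)\,dy.\tag{6.1}$$
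The left side is $O(\|b\|_{C^{2/3}}^3)$, since $F$ is smooth on $c^\zeta$.

Suppose that $\Theta'(w_1,w_2,w_3)=1$ for some vectors $w_i$. For $b=fw_1+gw_2+hw_3$, the right side of (6.1) is $6\Lambda(f,g,h)$, where $\Lambda(f,g,h)=\int f\,dg\wedge dh$. Here we used that $\Lambda$ is alternating on compactly supported functions.

We contradict the bound with a lacunary sum, as in the sharpness examples of [Z]. Put
$$(f_N,g_N,h_N)=N^{-2/3}\,\eta\cdot(\cos Ny_1\cos Ny_2,\ \sin Ny_1,\ \sin Ny_2).$$
Then $\Lambda(f_N,g_N,h_N)\to\frac14\int\eta^3>0$. If this triple is added to a fixed smooth triple, the mixed terms in $\Lambda$ are $O(N^{-1/3})$. To see this, place an oscillating factor in the undifferentiated slot.

Summing over sufficiently fast growing $N_1,\dots,N_m$, with $N_{j+1}\ge2N_j$, therefore makes $\Lambda$ arbitrarily large. The $C^{2/3}$ norms of these sums stay bounded, because
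$$\sum_j\min\big(N_j^{-2/3},\,N_j^{1/3}r\big)=O(r^{2/3}).$$

Hence $\Theta'=0$. By (6.1) we get $D^3H(0)=0$, and so $\Theta_X(z)=0$ by (3.2). Now (3.3) and Lemma 5.3(1) give $F(X)=F(C(\mathbf a(X)))$ for smooth $X$. By density this holds on $c^\zeta$. ∎

## 7 Membranes

In higher dimensions the boundary no longer contributes non-commutative information, and the current is the only invariant.

**Theorem 7.1.** *Suppose that $M$ is closed and $d\ge2$, or that $\partial M$ is smooth and connected and $d\ge3$. Then every invariant $F$ of class $C^{d+1}$ is a function of $T_X$.*

*Proof.* The closed case is Theorem 4.1 with $L=M$.

Otherwise, choose a collar with coordinates $(y,r)\in\partial M\times[0,1)$, and let $\gamma=X|_{\partial M}$. After composing with a limit of diffeomorphisms, we may assume that $X(y,r)=\gamma(y)$ for $r\le\frac14$. Choose $m_0(r)$ equal to $1$ near $0$ and to $0$ for $r\ge\frac1{16}$. Choose $m_1(r)$ equal to $0$ for $r\le\frac18$ and to $1$ for $r\ge\frac15$. Put $C(\gamma)=m_0\gamma$ and $W=m_1X$.

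The proofs of parts (1) and (3) of Lemma 5.3 give
$$F(X)=F(C(\gamma)+W),\qquad T_{C(\gamma)}(\varpi)=T_\gamma(\mathcal I\varpi),\qquad T_W=T_X-T_{C(\gamma)}.$$
An isotopy $\varphi_t$ of $\partial M$ extends to $M$ by $(y,r)\mapsto(\varphi_{tg(r)}(y),r)$, with $g$ as in the proof of part (2). So for fixed $W$, the functional $\gamma\mapsto F(C(\gamma)+W)$ is invariant on the closed manifold $\partial M$.

By the closed case, it depends only on $T_\gamma$, which is determined by $T_X$ through Stokes' theorem. We conclude with Theorem 4.1, exactly as in the proof of Theorem 5.4. ∎

**Theorem 7.2.** *Let $M$ be closed and $d\ge2$. A smooth functional $F$ on $E$ is invariant if and only if, for every compact $K\subset E$, every $k$ and every $\delta>0$, there is a polynomial $P$ in finitely many moments with*
$$\big|D^j(F-P)(X)[v_1,\dots,v_j]\big|\le\delta\qquad(0\le j\le k,\quad X,v_i\in K).$$

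*Proof.* The condition clearly implies invariance. Conversely, let $F$ be invariant. We may take $K$ absolutely convex. By polarization it suffices to approximate the derivatives at $s=0$ along the segments $X+sv$, where $X,v\in K$ and $|s|\le1$. These segments lie in $K'=2K$.

*Step 1: a Hilbert norm on currents.* Choose $R$ such that all maps in $K'$ take values in the ball of radius $R$. Put
$$\hat T(\xi,I)=T\big(e^{i\langle\xi,x\rangle/R}dx^I\big),\qquad\|T\|^2=\sum_{\xi\in\mathbb Z^n,\ I}(1+|\xi|^2)^{-(k+1+3n)}|\hat T(\xi,I)|^2.$$
The $j$-th derivative of $\hat T_{X+sv}(\xi,I)$ is $O(1+|\xi|^j)$. So $s\mapsto T_{X+sv}$ has $k+1$ uniformly bounded derivatives in this norm.

On $K'$, the frequencies $|\xi|>\varepsilon^{-1/(2n)}$ contribute $O(\varepsilon)$ to the norm. There are $O(\varepsilon^{-1/2})$ other frequencies. Hence $\{T_X:X\in K'\}$ has an $\varepsilon$-net $(T_{Y_i})$, with $Y_i\in K'$, of cardinality at most $e^{O(1/\varepsilon)}$.

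*Step 2: Taylor's formula in the current.* The coefficients of $\Theta$ are smooth invariants, hence functions of the current by Theorem 7.1. By (4.3), the current of $Y[0,tb(X,Y)]$ is determined by $t$, $T_X$ and $T_Y$. So each coefficient of $\theta_{X,Y}(x)$ is again a smooth invariant of $X$, and we can apply (4.1) to it with $Y$ fixed.

Iterating gives tensor fields $\theta^j_{X,Y}$ on $(\mathbb R^n)^j$, jointly smooth in all variables by (3.2) and (4.2), such that for every $m$
$$F(X)=P_Y(T_X)+(T_X-T_Y)^{\otimes(m+1)}(\theta^{m+1}_{X,Y}),$$
$$P_Y(T)=F(Y)+\sum_{j=1}^m(T-T_Y)^{\otimes j}(\theta^j_{Y,Y}).$$
Cut these fields off between radii $R$ and $2R$ in each variable. Their Fourier coefficients then decay rapidly, uniformly in $X,Y\in K'$. Thus the $P_Y$ are polynomials on our Hilbert space with uniformly bounded coefficients, and
$$|F(X)-P_Y(T_X)|\le C_m\|T_X-T_Y\|^{m+1}.$$

*Step 3: patching.* Define
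$$p_i(T)=\frac{\exp(-\|T-T_{Y_i}\|^2/\varepsilon^2)}{\sum_l\exp(-\|T-T_{Y_l}\|^2/\varepsilon^2)},\qquad F_\varepsilon(X)=\sum_ip_i(T_X)P_{Y_i}(T_X).$$
For $X\in K'$ the denominator is at least $e^{-1}$. The indices with $\|T_X-T_{Y_i}\|>\varepsilon^{1/4}$ have total weight at most $\exp(O(1/\varepsilon)-\varepsilon^{-3/2})$. So $F-F_\varepsilon=O(\varepsilon^{(m+1)/4})$ on $K'$.

Along our segments, the $j$-th derivative of $p_i$ is $O(\varepsilon^{-2j}p_i)$ for $j\le k+1$. Hence $g(s)=(F-F_\varepsilon)(X+sv)$ satisfies $g^{(k+1)}=O(\varepsilon^{-2k-2})$. For $j\le k$ and $0<r\le1$ we have the interpolation inequality
$$|g^{(j)}(0)|\le C_k\big(r^{-j}\|g\|_\infty+r^{k+1-j}\|g^{(k+1)}\|_\infty\big).$$
Take $r=\varepsilon^{2k+3}$ and $m=4k(2k+3)$. The right side tends to zero with $\varepsilon$, uniformly in $X,v\in K$.

*Step 4: passing to polynomials.* Fix a small $\varepsilon$. Truncate the Fourier series defining the finitely many functionals $\|T_X-T_{Y_i}\|^2$ and $P_{Y_i}(T_X)$. Then replace the exponentials $e^{i\langle\xi,x\rangle/R}$ by Taylor polynomials. This approximates $F_\varepsilon$, with $k$ derivatives along our segments, by a smooth function of finitely many moments. The Weierstrass theorem in $C^k$ replaces that function by a polynomial. ∎
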